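\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\oo{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title{Lefschetz sections of normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a normal complex projective variety contains, in every positive dimension, a complete intersection that is homeomorphic to a normal variety and satisfies the Lefschetz theorem in the same range as in the smooth case. These intersections are not general: each hypersurface passes through a prescribed subset of codimension at least three. We deduce that the fundamental group of any normal projective variety is the fundamental group of a normal projective surface, which answers a question of Koll\'ar. The surface can be taken to be Gorenstein with ample canonical class.
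\end{abstract}

\maketitle

\section{Introduction}

Throughout, a variety is a reduced and irreducible algebraic variety over $\C$, and homotopy groups refer to the classical topology. A map of path connected spaces is \emph{$k$-connected} if it induces an isomorphism on $\pi_i$ for $i<k$ and a surjection on $\pi_k$.

The Lefschetz theorem says that the inclusion of a general $k$-dimensional linear section in a projective manifold is $k$-connected, see \cite[\S 7]{Milnor}. In particular, every question about fundamental groups of projective manifolds is a question about smooth surfaces. For singular varieties the theorem fails. The cone over an abelian variety is normal and simply connected, while its general hyperplane section has infinite fundamental group. Following conjectures of Grothendieck \cite{SGA2}, the range in which the theorem survives was described in terms of the singularities by Goresky and MacPherson \cite{GM} and by Hamm and L\^e \cite{HL}.

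A reduction to surfaces is nevertheless known for several classes of singular projective varieties:
\begin{itemize}
\item for local complete intersections the Lefschetz theorem holds without change (see \cite{GM,HL});
\item a variety with log terminal singularities has the same fundamental group as its resolution (see \cite{Takayama});
\item every finitely presented group is the fundamental group of a possibly non-normal variety (see \cite{Simpson}), and already of a surface with normal crossings and Whitney umbrellas (see \cite{Kapovich});
\item every finitely presented group is the fundamental group of a reducible surface with simple normal crossings (see \cite{KK}).
\end{itemize}
Arbitrary normal varieties are not covered by these results. They do not satisfy the Lefschetz theorem, and their fundamental groups are subject to strong restrictions, see \cite{ADH}. Koll\'ar asked in \cite[Problem 61]{Kollar} what can be said about the fundamental groups of normal projective varieties and of normal projective surfaces, and whether the two classes of groups coincide. We prove that they do. We do not attempt a group theoretic description of the class.

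The answer comes from a Lefschetz theorem for all homotopy groups, in which the only hypothesis on the singularities is normality.

\begin{thm}\label{main}
Let $X\subset\PP^N$ be a normal projective variety of dimension $n$, and let $1\leq k<n$. Then there are a normal projective variety $S$ of dimension $k$ and a finite $k$-connected morphism $f\colon S\to X$. One can require in addition either one of the following properties:
\begin{itemize}
\item[(a)] $f$ is injective, and the set $f(S)$ is the intersection of $X$ with $n-k$ hypersurfaces;
\item[(b)] the canonical divisor $K_S$ is Cartier and ample.
\end{itemize}
\end{thm}

\begin{cor}\label{groups}
Let $G$ be a group and $m\geq 2$ an integer. The following are equivalent:
\begin{enumerate}
\item $G$ is the fundamental group of a normal projective variety;
\item $G$ is the fundamental group of a normal projective surface;
\item $G$ is the fundamental group of a normal projective Gorenstein surface with ample canonical class;
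\item $G$ is the fundamental group of a normal projective variety of dimension $m$ with at most finitely many singular points.
\end{enumerate}
\end{cor}

Both statements are proved in Section \ref{proof}. The argument runs as follows. It is classical that a hypersurface section containing the whole singular locus satisfies the Lefschetz theorem \cite[Theorem 7.4]{Milnor}. Such a section is usually singular in codimension one, and normalizing it changes its topology. We therefore ask the section to contain only a subset of codimension at least three, outside of which $X$ is equisingular along its singular locus. In Proposition \ref{lefschetz} we check that the remaining singularities do not affect the Lefschetz theorem. The section obtained in this way is smooth in codimension one. It may still fail to be normal, but Grothendieck's connectedness theorem shows that it has a single branch at every point. Its normalization is thus a homeomorphism, and the procedure can be repeated. This is Proposition \ref{sections}, which gives (a). The tools used here are classical; the point is that codimension three is compatible with both of them.

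To obtain (b) we first replace $X$ by a double cover with Cartier canonical class. In Proposition \ref{cover} we choose the branch divisor so that the cover is $(n-1)$-connected. Section \ref{cones} deals with cones. They show that our sections need not be normal, and they provide the varieties in Corollary \ref{groups}(4).

\section{Special complete intersections}\label{special}

We begin with some terminology. A reduced scheme of finite type over $\C$ is \emph{unibranch} at a point if its analytic germ there is irreducible, or equivalently if its complete local ring is a domain. It is unibranch if this holds at every closed point. Normal varieties are unibranch. The normalization of a unibranch variety is finite and bijective, hence a homeomorphism. A set of negative dimension is understood to be empty.

We call a variety $U$ of dimension $n$ \emph{mild} if $\Sigma=\Sing U$ is empty, or is smooth of pure dimension $n-2$ and $\{U\setminus\Sigma,\Sigma\}$ is a Whitney stratification of $U$. This is a local analytic property. Whitney's conditions hold on a dense Zariski open subset of each stratum \cite[\S 2]{Verdier}. Hence, if $\dim\Sing X\leq n-2$ for a variety $X$ of dimension $n$, then
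\begin{equation}\label{bad}
\text{there is a Zariski closed $Z\subset X$ with $\dim Z\leq n-3$ such that $X\setminus Z$ is mild.}
\end{equation}

The goal of the section is the following statement.

\begin{prop}\label{sections}
Let $X\subset\PP^N$ be a normal projective variety of dimension $n$, and let $1\leq k<n$. There are hypersurfaces $F_1,\dots,F_{n-k}$ such that $Y=(X\cap F_1\cap\dots\cap F_{n-k})_{\mathrm{red}}$ has the following properties:
\begin{enumerate}
\item $Y$ is a unibranch variety of dimension $k$;
\item at all points of $Y$ outside a closed subset of dimension at most $k-2$, the variety $X$ is smooth and the intersection is transversal;
\item the inclusion $Y\subset X$ is $k$-connected.
\end{enumerate}
\end{prop}

\subsection{Branches}
We use Grothendieck's connectedness theorem \cite[Exp.~XIII, Th\'eor\`eme 2.1]{SGA2} in the following form. Let $A$ be a complete noetherian local domain of dimension $n$, and let $g_1,\dots,g_c$ lie in its maximal ideal, with $c\leq n-2$. Then the complement in $\Spec A/(g_1,\dots,g_c)$ of any closed subset of dimension at most $n-c-2$ is connected.

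\begin{lem}\label{branches}
Let $X$ be a unibranch variety of dimension $n$, let $Y\subset X$ be a reduced closed subscheme, and let $y\in Y$. Assume that near $y$ the set $Y$ is defined by $c$ equations, has pure dimension $n-c\geq1$, and is smooth in codimension one. Then $Y$ is unibranch at $y$.
\end{lem}
\begin{proof}
If $n-c=1$, then $Y$ is smooth at $y$, so let $n-c\geq2$. The ring $A=\widehat{\oo}_{X,y}$ is a domain of dimension $n$. Put $B=\widehat{\oo}_{Y,y}$. If $g_1,\dots,g_c$ are the equations, then $\Spec B$ and $\Spec A/(g_1,\dots,g_c)$ have the same underlying space. Since $\oo_{Y,y}$ is excellent, $B$ is reduced and the singular locus of $\Spec B$ is the preimage of $\Sing Y$. This locus has dimension at most $n-c-2$. By the connectedness theorem the regular locus of $\Spec B$ is connected, hence irreducible. It is also dense, so $B$ is a domain.
\end{proof}

\subsection{Mild affine varieties}
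The next proposition is an instance of the Lefschetz theorem for rectified homotopical depth in \cite{HL}. We derive it directly from stratified Morse theory.

\begin{prop}\label{lefschetz}
Let $X$ be a projective variety of dimension $n\geq2$ and $H\subset X$ a Zariski closed subset. If $U=X\setminus H$ is a nonempty affine variety that is unibranch and mild, then $H$ is connected and the inclusion $H\subset X$ is $(n-1)$-connected.
\end{prop}

We first recall what is needed from \cite{GM}. Fix a closed embedding $U\subset\C^r$ and a point $p$ of $\Sigma=\Sing U$. Take an affine subspace $P\subset\C^r$ of codimension $n-2$ that meets $\Sigma$ transversally at $p$, and a general affine linear function $\ell$ with $\ell(p)=0$. Write $B_\epsilon$ for the closed ball of radius $\epsilon$ around $p$, and $D\subset\C$ for the open disc of radius $\delta$ around $0$, where $0<\delta\ll\epsilon\ll1$. Put
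\[
T=U\cap P\cap B_\epsilon\cap\ell^{-1}(D),\qquad T_0=T\cap\ell^{-1}(0).
\]
Then $T\setminus\{p\}$ is a manifold with boundary, and $\ell$ is a submersion on it and on its boundary. The fibre $T_0$ is a cone with vertex $p$. The map $\ell\colon T\to D$ is proper, and it is a locally trivial fibration over $D\setminus\{0\}$. The fibre $\LL$ of this fibration is the \emph{complex link} of $\Sigma$ at $p$, see \cite[Part II, \S\S 2.2--2.4]{GM}. The complex link at a smooth point of $U$ is empty.

Suppose that a proper stratified Morse function on $U$ passes a critical value with a single critical point $p$, and that its restriction to the stratum of $p$ has index $\lambda$. Then, up to homotopy, the sublevel set changes by attaching the pair
\begin{equation}\label{data}
(D^\lambda,\partial D^\lambda)\times(\cone\LL,\LL),
\end{equation}
where $D^\lambda$ is a closed cell of dimension $\lambda$, the space $\LL$ is the complex link at $p$, and the cone over the empty set is a point. Between critical values the homotopy type does not change. See \cite[Part I, \S\S 3.2, 3.7 and Part II, \S\S 2.4, 3.2]{GM}.

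\begin{lem}\label{link}
The complex link $\LL$ at any point $p\in\Sigma$ is nonempty and connected.
\end{lem}
\begin{proof}
By Whitney's condition (a), the subspace $P$ is transversal to $U\setminus\Sigma$ near $p$. Thus the germ of $U\cap P$ at $p$ has pure dimension two and is smooth away from $p$. It is defined in $U$ by $n-2$ equations, so it is irreducible by Lemma \ref{branches}.

Every component of $T\setminus T_0$ maps onto $D\setminus\{0\}$. Since $\ell$ is proper, its closure meets the connected set $T_0$. Hence $T$ is connected. Moreover, $T_0$ is nowhere dense, and each of its points has arbitrarily small neighbourhoods in $T$ that stay connected when $T_0$ is removed. At $p$ this follows from the irreducibility of the germ. At the other points $T_0$ is a submanifold of real codimension two. Therefore $T\setminus T_0$ is connected, and the monodromy permutes the components of $\LL$ transitively.

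The curve $T_0$ contains a point $q\neq p$ in the interior of $B_\epsilon$. As $\ell$ is a submersion at $q$, it has a continuous section through $q$ over a small disc around $0$. This section singles out a component of $\LL$ that is fixed by the monodromy. So $\LL$ has exactly one component.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lefschetz}]
For general $a\in\C^r$, all stratified critical points on $U$ of the proper function $\rho(z)=\|z-a\|^2$ are nondegenerate \cite[Part I, \S 2.2]{GM}. There are finitely many, since they form a discrete semialgebraic set. We make the critical values distinct by a small compactly supported perturbation that is constant near each critical point. Put
\[
V_t=H\cup\{z\in U\mid \rho(z)\geq t\}.
\]
Then $V_t=X$ for $t\ll0$, and the sets $V_t$ form a fundamental system of neighbourhoods of $H$. As $t$ decreases, $V_t$ changes by attaching the pairs \eqref{data} at the critical points of $-\rho$.

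Let $p$ be such a point, on a stratum of complex dimension $s$, and let $Q$ be the Hessian at $p$ of the restriction of $\rho$ to this stratum. Since $\rho$ is strictly plurisubharmonic near $p$, we have $Q(v)+Q(iv)>0$ for $v\neq0$. A real subspace $W$ on which $Q$ is negative definite thus satisfies $W\cap iW=0$. So $Q$ has index at most $s$, and the index $\lambda$ of $-Q$ is at least $s$.

If $p$ is a smooth point of $U$, we attach one cell of dimension $\lambda\geq n$. If $p\in\Sigma$, then $\lambda\geq n-2$. By Lemma \ref{link} the pair $(\cone\LL,\LL)$ is $1$-connected, so it is homotopy equivalent to a CW pair with relative cells of dimension at least two. The pair \eqref{data} then has relative cells of dimension at least $n$. We conclude that for large $t$ the space $X$ is obtained from $V_t$, up to homotopy, by attaching cells of dimension at least $n$.

The pair $(X,H)$ can be triangulated, so $H$ is a strong deformation retract of a neighbourhood $V$. Choose $t$ large with $V_t\subset V$. For $0\leq i\leq n-1$, any map $(D^i,\partial D^i)\to(X,H)$ can be deformed relative to the boundary first into $V_t$, and then inside $V$ into $H$. This proves the proposition.
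\end{proof}

\subsection{The choice of hypersurfaces}

\begin{lem}\label{step}
Let $X\subset\PP^N$ be a unibranch projective variety of dimension $n\geq2$. Let $R$ and $Z$ be Zariski closed subsets of $X$ such that
\[
\Sing X\subset R,\qquad \dim R\leq n-2,\qquad \dim Z\leq n-3,
\]
and $X\setminus Z$ is mild. Let $F$ be a general hypersurface of sufficiently large degree containing $Z$. Put $H=(X\cap F)_{\mathrm{red}}$ and $R'=Z\cup(R\cap H)$. Then:
\begin{enumerate}
\item $\dim R'\leq n-3$, and $F$ meets $X$ transversally at every point of $H\setminus R'$;
\item $H$ is a unibranch variety of dimension $n-1$;
\item the inclusion $H\subset X$ is $(n-1)$-connected.
\end{enumerate}
\end{lem}
\begin{proof}
In large degree the hypersurfaces containing $Z$ have no base point outside $Z$. By Bertini's theorem a general one is transversal to the smooth variety $X\setminus(R\cup Z)$. It also contains no irreducible component of $R$ except those lying in $Z$. This gives (1).

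The affine variety $X\setminus H$ is open in $X\setminus Z$, so it is unibranch and mild. By Proposition \ref{lefschetz}, $H$ is connected and (3) holds. By (1), $H$ is smooth in codimension one. Lemma \ref{branches} with $c=1$ shows that $H$ is unibranch at every point. Being connected, it is then irreducible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sections}]
We construct unibranch varieties $X=Y_n\supset Y_{n-1}\supset\dots\supset Y_k$ with $\dim Y_j=j$, together with closed subsets $R_j\subset Y_j$ of dimension at most $j-2$ that contain $\Sing Y_j$. We start with $R_n=\Sing X$. Given $(Y_j,R_j)$ with $j>k$, choose $Z\subset Y_j$ by \eqref{bad}, apply Lemma \ref{step}, and let $(Y_{j-1},R_{j-1})=(H,R')$.

By construction $R_j\cap Y_{j-1}\subset R_{j-1}$. Hence at a point of $Y_k\setminus R_k$ the variety $X$ is smooth and each successive intersection is transversal. The inclusion $Y_{j-1}\subset Y_j$ is $(j-1)$-connected, and $j-1\geq k$. So the inclusion of $Y=Y_k$ in $X$ is $k$-connected.
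\end{proof}

\section{A double cover with Cartier canonical class}

It is a standard device to make the canonical class Cartier by a double cover branched along a twisted anti-bicanonical divisor. We control the topology of such a cover by adding one of the sections of Lemma \ref{step} to the branch divisor.

\begin{prop}\label{cover}
Let $X\subset\PP^N$ be a normal projective variety of dimension $n\geq2$. There are a normal projective variety $X'$ with $K_{X'}$ Cartier and ample, and a finite morphism $\pi\colon X'\to X$ of degree two that is $(n-1)$-connected.
\end{prop}

Let $M$ be a Weil divisor on $X$, and let $s\in H^0(X,\oo_X(2M))$ have a nonzero reduced divisor $B$. The square root of $s$ defines an irreducible double cover of the smooth locus of $X$. We denote by $X[\sqrt s\,]$ the normalization of $X$ in its function field.

\begin{lem}\label{root}
Let $\pi\colon X[\sqrt s\,]\to X$ be the projection.
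\begin{enumerate}
\item If $K_X+M$ is Cartier, then $\pi^*(K_X+M)$ is a canonical divisor of $X[\sqrt s\,]$.
\item If a component $H$ of $B$ is the support of a Cartier divisor, then $\pi^{-1}(H)\to H$ is a homeomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Over the complement of $\Sing X\cup\Sing B$, statement (1) is the Hurwitz formula. The preimage of the omitted set has codimension at least two in the normal variety $X[\sqrt s\,]$, so the formula holds everywhere.

In (2), the set $\pi^{-1}(H)$ is the support of an effective Cartier divisor. Its components therefore have dimension $n-1$ and dominate $H$. The covering involution fixes the preimage of a general point of $H$, so it fixes $\pi^{-1}(H)$ pointwise. Since $X$ is normal, it is the quotient by this involution, and the fibres of $\pi$ are the orbits. Thus $\pi^{-1}(H)\to H$ is a continuous bijection of compact Hausdorff spaces.
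\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Let $L$ be a hyperplane section of $X$ and $M=dL-K_X$. For large $d$ the sheaf $\oo_X(2M)$ is globally generated and $M$ has positive degree. By Bertini's theorem on the smooth locus, a general section $s$ of $\oo_X(2M)$ has a nonzero reduced divisor $B$. Let $\pi_0\colon X_0=X[\sqrt s\,]\to X$ be the associated cover.

Apply \eqref{bad} to $X$ and to $X_0$, and take the union of the first subset with the image of the second. We get a closed subset $Z\subset X$ with $\dim Z\leq n-3$ such that both $X\setminus Z$ and $X_0\setminus\pi_0^{-1}(Z)$ are mild. Let $g$ be a general form of large even degree $2e$ vanishing on $Z$. By Lemma \ref{step} with $R=\Sing X$, its divisor $H$ on $X$ is reduced and irreducible, and the inclusion $H\subset X$ is $(n-1)$-connected. As $g$ is general, $H$ is not a component of $B$. The section $sg$ of $\oo_X(2(M+eL))$ thus has reduced divisor $B+H$, and we put
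\[
\pi\colon X'=X[\sqrt{sg}\,]\to X.
\]
By Lemma \ref{root}(1) we have $K_{X'}\sim(d+e)\pi^*L$, which is Cartier and ample.

Let $H'=\pi^{-1}(H)$. The variety $X'\setminus H'$ is normal, and it is affine because it is finite over $X\setminus H$. The square root of $g$ defines an \'etale double cover of $X\setminus H$. Normalization commutes with \'etale base change, so the pullbacks of $X'$ and $X_0$ to this cover are isomorphic. Hence $X'\setminus H'$ is locally analytically isomorphic to $X_0\setminus\pi_0^{-1}(H)$, and it is mild since $Z\subset H$. By Proposition \ref{lefschetz} the inclusion $H'\subset X'$ is $(n-1)$-connected.

By Lemma \ref{root}(2) the composition $H'\to X'\to X$ is identified with the inclusion $H\subset X$, which is $(n-1)$-connected too. It follows that $\pi$ induces an isomorphism on $\pi_i$ for $i<n-1$ and a surjection on $\pi_{n-1}$.
\end{proof}

\section{Cones}\label{cones}

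We first show that one cannot hope to choose the divisor in Lemma \ref{step} normal. Let $A$ be an abelian variety of dimension $n-1\geq2$ with a very ample line bundle $L$. Put $R=\bigoplus_{j\geq0}H^0(A,L^j)$, and let $X_A=\Proj R[t]$, with $\deg t=1$, be the projective cone. It is a normal variety of dimension $n$. We denote its vertex by $v$.

\begin{prop}\label{abelian}
The variety $X_A$ is simply connected, but no nonzero effective Cartier divisor on it is both normal and simply connected.
\end{prop}
\begin{proof}
The affine cone $\Spec R$ is a contractible Zariski open subset of $X_A$. Since $X_A$ is normal, its fundamental group is a quotient of that of any nonempty Zariski open subset. Hence it is trivial.

Let $H$ be a nonzero effective Cartier divisor. The local cohomology of $R$ at the vertex satisfies $H^2_v(R)=\bigoplus_{j\in\Z}H^1(A,L^j)\neq0$, so $\oo_{X_A,v}$ has depth two. If $v\in H$, then $\oo_{H,v}$ has depth one and dimension at least two, and $H$ is not normal. If $v\notin H$, then projection from $v$ gives a finite morphism $H\to A$. Were $H$ simply connected, this morphism would lift to the universal cover $\C^{n-1}$ of $A$ and would be constant.
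\end{proof}

\begin{rem}
The divisor $H\subset X_A$ given by Lemma \ref{step} is reduced and simply connected. It therefore contains $v$ and is not normal there, although it is homeomorphic to a normal variety.
\end{rem}

A relative version of the cone lets us raise the dimension while keeping the singularities isolated.

\begin{prop}\label{raise}
Let $S$ be a normal projective surface and $m\geq3$. There is a normal projective variety $W$ of dimension $m$, with at most finitely many singular points, such that $\pi_1(W)\cong\pi_1(S)$.
\end{prop}
\begin{proof}
Let $r\colon\widetilde S\to S$ be the minimal resolution, $E$ its exceptional set, and $L$ a very ample line bundle on $\widetilde S$. Consider the bundle of one dimensional quotients
\[
q\colon P=\PP\bigl(\oo_{\widetilde S}\oplus L^{\oplus(m-2)}\bigr)\to\widetilde S,
\]
with the section $\sigma$ given by the quotient $\oo_{\widetilde S}$. The line bundle $\oo_P(1)$ defines a morphism $\varphi$ onto the cone over the Segre embedding of $\widetilde S\times\PP^{m-3}$. It contracts $\sigma(\widetilde S)$ to the vertex and is an isomorphism elsewhere.

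Let $h\colon P\to W$ be the first map in the Stein factorization of $(r\circ q,\varphi)$. Then $W$ is normal and projective, and $h$ is birational. Its fibres of positive dimension are the connected components of $\sigma(E)$, so $W$ has at most finitely many singular points. The map $r\circ q$ descends to a morphism $\bar q\colon W\to S$. The map $h\circ\sigma$ descends to a continuous section $\bar\sigma\colon S\to W$ of $\bar q$. In particular $\bar\sigma$ is injective on fundamental groups.

On the other hand, $\sigma$ induces an isomorphism on fundamental groups. The map $h$ induces a surjection, because it is an isomorphism over a dense Zariski open subset of the normal variety $W$. From $\bar\sigma\circ r=h\circ\sigma$ we see that $\bar\sigma$ is also surjective on fundamental groups.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

Let $Y\subset X$ be given by Proposition \ref{sections}, and let $S$ be its normalization. Since $Y$ is unibranch, the finite morphism $S\to Y$ is a homeomorphism. The composition $f\colon S\to Y\subset X$ is therefore finite, injective and $k$-connected. This proves the theorem with property (a).

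For (b), let $\pi\colon X'\to X$ be the double cover of Proposition \ref{cover}. It is $k$-connected because $k\leq n-1$. Embed $X'$ by a very ample multiple $aK_{X'}$ and apply the preceding paragraph to it. We obtain hypersurfaces of degrees $d_1,\dots,d_{n-k}$, a normal projective variety $S$ of dimension $k$, and a finite $k$-connected morphism $f'\colon S\to X'$. Then $f=\pi\circ f'$ is finite and $k$-connected.

By Proposition \ref{sections}(2), outside a subset of codimension at least two, $f'$ identifies $S$ with a transversal complete intersection in the smooth locus of $X'$. On this open set adjunction gives
\[
K_S\sim\bigl(1+a(d_1+\dots+d_{n-k})\bigr)\,f'^*K_{X'}.
\]
As $S$ is normal, the linear equivalence extends to all of $S$. The right hand side is Cartier, and it is ample since $f'$ is finite. This completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{groups}]
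The implications $(3)\Rightarrow(2)\Rightarrow(1)$ and $(4)\Rightarrow(1)$ are clear. The implication $(2)\Rightarrow(4)$ is Proposition \ref{raise} for $m\geq3$, and is clear for $m=2$.

Assume (1), and write $G=\pi_1(X)$ with $X$ normal and projective. After replacing $X$ by $X\times\PP^3$ we may assume that $\dim X\geq3$. Theorem \ref{main}(b) with $k=2$ gives a normal projective surface $S$ with $\pi_1(S)\cong G$ whose canonical divisor is Cartier and ample. A normal surface is Cohen--Macaulay, so $S$ is Gorenstein. This proves (3).
\end{proof}

\end{document}
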